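\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\ug}{\mathfrak{u}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ie}{\mathrm{i}}
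\newcommand{\id}{\mathrm{id}}
\newcommand{\nor}{\mathrm{nor}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Unitary orbits via retractions and permutations]{Unitary orbits of normal operators\\ via retractions and permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ic$ and $\Jc$ be symmetrically normed ideals, with $\Ic$ proper, and let $a\in\Ic$ be normal.
By a theorem of Belti\c t\u a and Larotonda, the orbit of $a$ under the unitary operators in $\one+\Jc$ is closed in $\Ic$, is locally closed, is a submanifold, or has local cross-sections, exactly when $a$ has finite rank.
We give a short proof from the spectral theorem, the open mapping theorem and the inverse function theorem.
If the spectrum is finite, all these properties are read off from one explicit retraction onto the orbit.
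If it is infinite, they all fail because of one trace-norm estimate.
Neither step uses compactness, so we also obtain the criteria for an arbitrary normal operator in the ambient spaces $a+\Jc$ and $\Bc(\Hc)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The topology of the unitary orbit of a normal operator depends on whether its spectrum is finite.
For the full unitary group and the operator norm, results of this kind go back to Fialkow \cite{Fi75}, \cite{Fi78} and Voiculescu \cite{Vo76}.
After a number of results for particular operator ideals, Belti\c t\u a and Larotonda \cite[Th.~3.16]{BL21} treated two unrelated ideals, one giving the group and the other the ambient space.
The purpose of this note is to give a simpler proof of their theorem.

To describe it, let $a\in\Bc(\Hc)$ be normal and let $\Ic,\Jc$ be symmetrically normed ideals.
We assume throughout that
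\begin{equation}\label{standing}
a\in\Ic\quad\text{or}\quad\Ic=\Jc .
\end{equation}
The group $\Un_\Jc$ of unitary operators in $\one+\Jc$ acts on $a$ by $\pi(u):=uau^*$.
The orbit $\Oc_\Jc(a):=\pi(\Un_\Jc)$ lies in the affine Banach space $a+\Ic$, which is just $\Ic$ when $a\in\Ic$.
The differential of $\pi$ at $\one$ is the map $\delta_a(x):=[x,a]=xa-ax$ on the skew-adjoint part $\ug_\Jc$ of $\Jc$.
We consider the following conditions:
\begin{enumerate}
\item\label{c:closed} $\Oc_\Jc(a)$ is closed in $a+\Ic$.
\item\label{c:loc} $\Oc_\Jc(a)$ is locally closed in $a+\Ic$.
\item\label{c:cross} $\pi\colon\Un_\Jc\to\Oc_\Jc(a)$ admits local cross-sections.
\item\label{c:range} $\delta_a(\ug_\Jc)$ is closed in $\Ic$.
\item\label{c:imm} $\Oc_\Jc(a)$ is an immersed submanifold of $a+\Ic$.
\item\label{c:emb} $\Oc_\Jc(a)$ is an embedded submanifold of $a+\Ic$.
\end{enumerate}
The theorem states that for $a\in\Ic\ne\Bc(\Hc)$ each of them holds if and only if $a$ has finite rank (Theorem~\ref{main}).

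For an operator of finite rank, the proof in \cite{BL21} computes complements for the kernel and range of $\delta_a$.
It then defines a cross-section on the orbit, checks that it is well defined and continuous, and applies a strengthened form of Raeburn's criterion \cite{Ra77} for an orbit to be a submanifold.
For an operator of infinite rank, it constructs a limit point outside the orbit when $\Ker a=\{0\}$, and refers to the case analysis of \cite{GKMS18} otherwise.
Cross-sections are then excluded by an infinite product argument, and condition~\eqref{c:range} is handled separately with conditional expectations.

Our proof, given in Section~\ref{sec:orbits}, has two steps.
If $\spec(a)$ is finite, we write the cross-section as an analytic function on a whole neighborhood of $a$ in the ambient space.
Composing it with $\pi$ gives a retraction onto the orbit.
The retraction yields closedness, a complement to the range of $\delta_a$, and, by a formula of Cartan, a submanifold chart (Proposition~\ref{finite}).
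If $\spec(a)$ accumulates, say at $0$, we permute an orthonormal set which contains a basis of $\Ker a$ and on which $a$ is summably small.
One inequality shows that these permutations barely move $a$ in the trace norm (Lemma~\ref{perm}).
A transposition then rules out \eqref{c:cross} and \eqref{c:range}, and a limit of permutations rules out the other four conditions.
There are no cases to distinguish, and no earlier result on orbits or derivations is used.
The ideas taken from earlier work are credited before each statement.

Neither step needs $a$ to be compact or diagonalizable.
Hence, for $\Ic=\Jc$ and any normal $a$, each of the six conditions is equivalent to finiteness of $\spec(a)$ (Corollary~\ref{affine}).

Section~\ref{sec:norm} deals with $\Ic=\Bc(\Hc)$.
The wording of \cite[Th.~3.16]{BL21} allows this case, but its proof uses \cite[Th.~3.14]{BL21}, where $\Ic$ is proper.
In fact $a=\one$ shows that the finite rank criterion fails for $\Ic=\Bc(\Hc)$.
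We determine the criterion that replaces it, which depends on $\Jc$ (Theorem~\ref{opnorm}).

\section{Definitions and preliminary facts}
\label{sec:prelim}

\begin{notation}
Let $\Hc$ be a complex Hilbert space of countably infinite dimension.
We write $\Fc(\Hc)\subseteq\Sg_1(\Hc)\subseteq\Kc(\Hc)\subseteq\Bc(\Hc)$ for the finite-rank, trace-class, compact and bounded operators.
The operator norm is $\|\cdot\|$ and the trace norm is $\|\cdot\|_1$.
The operator $\zeta\mapsto\langle\zeta,\eta\rangle\xi$ is written $\xi\otimes\overline{\eta}$, and $S^\nor$ is the set of normal elements of $S\subseteq\Bc(\Hc)$.

For normal $a$, let $\{a,a^*\}'$ be the von Neumann algebra of operators commuting with $a$ and $a^*$.
Its elements commute with the spectral projections of $a$, and it contains every unitary or self-adjoint operator that commutes with $a$.
\end{notation}

\begin{definition}[symmetrically normed ideals]
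A nonzero two-sided ideal $\Jc$ of $\Bc(\Hc)$ is \emph{symmetrically normed} if it carries a complete norm $\|\cdot\|_\Jc$ which equals $1$ on rank-one projections and satisfies $\|xyz\|_\Jc\le\|x\|\,\|y\|_\Jc\|z\|$ for $y\in\Jc$ and $x,z\in\Bc(\Hc)$.
\end{definition}

We need only the first properties of these ideals \cite[Ch.~III, \S\S1--2]{GK69}.
The adjoint is an isometry of $\Jc$, one has $\Sg_1(\Hc)\subseteq\Jc$, and either $\Jc\subseteq\Kc(\Hc)$ or $\Jc=\Bc(\Hc)$.
Moreover
\begin{equation}\label{norms}
\|x\|\le\|x\|_\Jc\le\|x\|_1\le(\rank x)\,\|x\|\qquad(x\in\Jc),
\end{equation}
where the last two terms may be infinite.
In particular, $\Jc$ is a Banach algebra.

\begin{definition}[groups and orbits]
For any two-sided ideal $\Jc$ put
\[
\Un_\Jc:=\{u\in\one+\Jc\mid u\text{ unitary}\},\qquad
\ug_\Jc:=\{x\in\Jc\mid x^*=-x\},
\]
and $\Oc_\Jc(a):=\{uau^*\mid u\in\Un_\Jc\}$.
For symmetrically normed ideals, $\Un_\Jc$ has the metric $\|u-u'\|_\Jc$ and $a+\Ic$ has the metric $\|b-b'\|_\Ic$.
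\end{definition}

Under \eqref{standing}, the expression $\pi(\one+x)=a+xa+ax^*+xax^*$ is a continuous real polynomial in $x\in\Jc$ with values in $a+\Ic$.
Thus $\pi\colon\Un_\Jc\to a+\Ic$ and $\delta_a\colon\ug_\Jc\to\Ic$ are continuous.
Conjugation by an element of $\Un_\Jc$ is an affine isometry of $a+\Ic$ that preserves the orbit.

\begin{definition}[cross-sections and submanifolds]\label{defsub}
We say that $\pi$ admits \emph{local cross-sections} if each point of $\Oc_\Jc(a)$ has a neighborhood, in the topology induced by $a+\Ic$, on which $\pi$ has a continuous right inverse with values in $\Un_\Jc$.

The orbit is an \emph{immersed submanifold} if it is the image of a real Banach manifold $M$ under a smooth injection $f\colon M\to a+\Ic$ such that every tangent map of $f$ is injective with closed range, and $f^{-1}\circ\pi\colon\Un_\Jc\to M$ is continuous.
It is \emph{embedded} if $f$ can be chosen to be a homeomorphism onto its image, and \emph{split} if the ranges of the tangent maps have closed complements.
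\end{definition}

\begin{remark}
Continuity of $f^{-1}\circ\pi$ is not written into \cite[Def.~3.10]{BL21}.
Some restriction is needed, since every set is the injective image of a discrete manifold.
Ours is automatic for an embedded submanifold, and also for the quotient $M=\Un_\Jc/(\Un_\Jc\cap\{a,a^*\}')$ whenever that quotient is a manifold.
It therefore covers both of the manifold structures on $\Oc_\Jc(a)$ considered in \cite{BL21}.
\end{remark}

Four of the six conditions will be used only through the following common consequence.

\begin{lemma}\label{small}
Assume one of the conditions \eqref{c:closed}, \eqref{c:loc}, \eqref{c:imm}, \eqref{c:emb}.
Then there is $\varepsilon>0$ with the following property.
If $G\subseteq\Un_\Jc$ is connected, $\one\in G$, and $\|\pi(u)-a\|_\Ic<\varepsilon$ for all $u\in G$, then the closure of $\pi(G)$ in $a+\Ic$ is contained in $\Oc_\Jc(a)$.
\end{lemma}

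\begin{proof}
This is immediate for a locally closed orbit, so let $f\colon M\to a+\Ic$ be as in Definition~\ref{defsub}, and work in a chart with $f(0)=a$.
Since $f'(0)$ is bounded below, the mean value inequality gives $c,r>0$ such that
\[
\|f(m)-f(m')\|_\Ic\ge c\,\|m-m'\|\quad\text{on the ball }B:=\{\|m\|\le r\}.
\]
As $B$ is complete, $f(B)$ is closed in $a+\Ic$, and so $B=f^{-1}(f(B))$ is closed in $M$.
Take $\varepsilon:=cr$.
The connected set $f^{-1}(\pi(G))$ contains $0$ and misses the sphere $\|m\|=r$, hence it lies in $B$.
Thus $\pi(G)$ lies in the closed set $f(B)\subseteq\Oc_\Jc(a)$.
\end{proof}

\section{Unitary orbits in operator ideals}
\label{sec:orbits}

We treat finite and infinite spectrum in turn, and then combine the two in Theorem~\ref{main}.

\subsection{Finite spectrum: a retraction onto the orbit}

On the orbit itself, the map $\sigma$ below agrees with the cross-section of \cite[\S4]{AL10} and \cite[Th.~3.13]{BL21}.
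Spectral projections were treated as polynomials in the operator by B\'ona \cite[Lemma~2.2]{Bo04}, and such polynomials were used to define a section on an ambient neighborhood by Larotonda \cite[Th.~2.3]{La06}; see also \cite{AS89}.
The chart $\chi$ is Cartan's linearization of a retraction \cite{Ca86}, whose short proof we include.

\begin{proposition}\label{finite}
Let $a\in\Bc(\Hc)^\nor$ have finite spectrum, and let $\Ic=\Jc$.
Then conditions \eqref{c:closed}--\eqref{c:emb} hold, and the orbit is a split real analytic submanifold of $a+\Jc$.
\end{proposition}

\begin{proof}
Put $\Oc:=\Oc_\Jc(a)$ and $\spec(a)=\{\lambda_1,\dots,\lambda_n\}$.
Choose polynomials $\ell_j$ with $\ell_j(\lambda_j)=1$ and $\ell_j(\lambda_k)=0$ for $k\ne j$.
Then $p_j:=\ell_j(a)$ are the spectral projections of $a$.
For $b\in a+\Jc$ set
\[
s(b):=\sum_{j=1}^n\ell_j(b)\,p_j=\one+\sum_{j=1}^n\bigl(\ell_j(b)-\ell_j(a)\bigr)p_j .
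\]
This is a continuous polynomial in $b-a\in\Jc$ with values in $\one+\Jc$, and $s(a)=\one$.
Let $V\subseteq a+\Jc$ be an open ball about $a$ on which $s(b)$ is invertible and $\|s(b)^*s(b)-\one\|_\Jc<1$.
Define
\[
\sigma(b):=s(b)\bigl(s(b)^*s(b)\bigr)^{-1/2},\qquad
\rho(b):=\sigma(b)\,a\,\sigma(b)^*\qquad(b\in V).
\]
By the binomial series, $\sigma\colon V\to\one+\Jc$ is real analytic.
Its values are unitary and $\sigma(a)=\one$.
So $\rho\colon V\to a+\Jc$ is real analytic and $\rho(V)\subseteq\Oc$.

If $b=uau^*\in V\cap\Oc$, then $s(b)=uc$ with $c:=\sum_jp_ju^*p_j\in\{a,a^*\}'$.
Hence the unitary operator $u^*\sigma(b)=c(c^*c)^{-1/2}$ commutes with $a$, which means that
\begin{equation}\label{retract}
\rho(b)=b\qquad(b\in V\cap\Oc).
\end{equation}
All the assertions follow from this identity.

\emph{Cross-sections.}
By \eqref{retract}, $\sigma$ is a right inverse of $\pi$ on $V\cap\Oc$.
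Near another point $uau^*$, with $u\in\Un_\Jc$, use $b\mapsto u\,\sigma(u^*bu)$.

\emph{Closedness.}
By continuity, $b=\rho(b)\in\Oc$ for all $b\in V\cap\overline{\Oc}$.
Every point of $\overline{\Oc}$ has a $\Un_\Jc$-conjugate in $V\cap\overline{\Oc}$, because $\|u^*bu-a\|_\Jc=\|b-uau^*\|_\Jc$.
So $\overline{\Oc}=\Oc$.

\emph{A chart.}
We have $\rho\circ\rho=\rho$ on $\rho^{-1}(V)$, so the derivative $P:=\rho'(a)$ is a bounded real linear idempotent on $\Jc$.
The map
\[
\chi\colon V\to\Jc,\qquad\chi(b):=P\bigl(\rho(b)-a\bigr)+(\id-P)\bigl(b-\rho(b)\bigr),
\]
has $\chi'(a)=P^2+(\id-P)^2=\id$.
It is therefore an analytic chart on an open neighborhood $W\subseteq V$ of $a$.
For $b\in W\cap\rho^{-1}(W)$ we have $\chi(\rho(b))=P(\rho(b)-a)=P\chi(b)$, and so
\[
b\in\Oc\iff\rho(b)=b\iff\chi(b)\in\Ran P .
\]
Thus $\Oc$ is an embedded split analytic submanifold near $a$, and by conjugation near each of its points.

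\emph{The range of $\delta_a$.}
Since $\sigma$ has unitary values, $\sigma'(a)$ maps $\Jc$ into $\ug_\Jc$, and the definition of $\rho$ gives $P=\delta_a\circ\sigma'(a)$.
For $x\in\ug_\Jc$, differentiating \eqref{retract} along $t\mapsto\pi(\ee^{tx})$ gives $P\delta_a(x)=\delta_a(x)$.
Hence $\delta_a(\ug_\Jc)=\Ran P$, which is closed.
\end{proof}

For an operator of finite rank the two ideals can be chosen independently.
This rests on two observations found in \cite[Lemma~2.7]{La06} and \cite[Lemma~2.1]{Bo04}.

\begin{corollary}\label{finiterank}
If $a\in\Fc(\Hc)^\nor$, then conditions \eqref{c:closed}--\eqref{c:emb} hold for all symmetrically normed ideals $\Ic$ and $\Jc$, and the orbit is a split real analytic submanifold of $\Ic$.
\end{corollary}

\begin{proof}
Let $p$ be the projection onto $\Ran a$, so that $a=pap$.
Given a unitary $u$, extend $u|_{p\Hc}$ to a unitary operator on the finite-dimensional space $p\Hc+up\Hc$, and then by the identity on the orthogonal complement.
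This gives $w\in\Un_{\Fc(\Hc)}$ with $waw^*=uau^*$.
Likewise, for $x\in\ug_\Jc$ the operator $x-(\one-p)x(\one-p)\in\ug_{\Fc(\Hc)}$ has the same commutator with $a$ as $x$.
So $\Oc_\Jc(a)$ and $\delta_a(\ug_\Jc)$ do not depend on $\Jc$.
Since \eqref{c:emb} implies \eqref{c:imm}, Proposition~\ref{finite} for the ideal $\Ic$ gives every assertion except \eqref{c:cross}.

A difference of two points of the orbit has rank at most $2\rank a$.
By \eqref{norms}, $\Ic$ and $\Jc$ therefore induce the same topology on the orbit, and Proposition~\ref{finite} for the ideal $\Jc$ gives \eqref{c:cross}.
\end{proof}

\subsection{Infinite spectrum: permutations of an orthonormal set}

For compact operators, the idea of changing the dimension of the kernel by a limit of permutations of eigenvectors appears in \cite[Th.~5.1]{GKMS18} and \cite[Th.~3.14]{BL21}.
Limit points of the form $vav^*$ are used in \cite[Lemma~4.3, Cor.~4.7]{BL21}, and a test operator built from two eigenvectors in \cite[Lemma~3.4]{BL21}.
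We make two changes.
A basis of the kernel is permuted along with the other vectors, which removes the case analysis.
We also replace the computations with diagonal matrices by the estimate \eqref{key}, which needs no eigenvectors.

\begin{lemma}\label{perm}
Let $a\in\Bc(\Hc)^\nor$ have infinite spectrum, and let $\varepsilon>0$.
There is a subgroup $G\subseteq\Un_{\Fc(\Hc)}$, connected in every $\Un_\Jc$, with the following properties.
\begin{enumerate}[{\rm(i)}]
\item $\|uau^*-a\|_1<\varepsilon$ for all $u\in G$.
\item Some $t=t^*\in G$ satisfies $\|t-c\|\ge1$ for all $c\in\{a,a^*\}'$.
\item There are $u_k\in G$ and an operator $b$, not unitarily equivalent to $a$, such that $\|u_kau_k^*-b\|_1\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement is unaffected by adding a scalar to $a$, so we assume that $\spec(a)$ accumulates at $0$.
Then infinitely many of the disjoint annuli
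\[
\{z\in\CC\mid 2^{-m-1}\varepsilon<|z|\le2^{-m}\varepsilon\},\qquad m\ge4,
\]
have a nonzero spectral subspace.
Form a set $S$ by choosing one unit vector in each of these nonzero subspaces.
Let $T$ be the union of $S$ and an orthonormal basis, possibly empty, of $\Ker a$.
Then $S\subseteq T$ are countably infinite orthonormal sets, and
\[
\sum_{\xi\in T}\|a\xi\|=\sum_{\xi\in S}\|a\xi\|<\varepsilon/4 .
\]
Let $G$ consist of the $u\in\Un_{\Fc(\Hc)}$ that are the identity on $T^\perp$.
Each such $u$ is $\ee^x$ for some $x\in\ug_{\Fc(\Hc)}$ vanishing on $T^\perp$, so $G$ is path connected in $\Un_\Jc$.

Let $v,w$ be contractions that agree on $T^\perp$.
Then $(v-w)a=\sum_{\xi\in T}(v-w)\xi\otimes\overline{a^*\xi}$, and the same holds with $a$ and $a^*$ interchanged.
Since $\|a^*\xi\|=\|a\xi\|$ and
\[
vav^*-waw^*=\bigl((v-w)a\bigr)v^*+w\bigl((v-w)a^*\bigr)^*,
\]
we obtain
\begin{equation}\label{key}
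\|vav^*-waw^*\|_1\le2\sum_{\xi\in S}\|v\xi-w\xi\|\,\|a\xi\| .
\end{equation}

(i) Take $v=u$ and $w=\one$ in \eqref{key}.

(ii) Let $t$ interchange two distinct vectors $\xi,\eta\in S$ and be the identity on $\{\xi,\eta\}^\perp$.
These vectors lie in orthogonal spectral subspaces, and each $c\in\{a,a^*\}'$ leaves those subspaces invariant.
Hence $\langle(t-c)\xi,\eta\rangle=1$.

(iii) Pick $d\in\{0,1\}$ with $d\ne\dim\Ker a$, and an injection $\varphi\colon S\to T$ whose image omits exactly $d$ vectors.
Let $v$ be the partial isometry equal to $\varphi$ on $S$, to $0$ on $\Ker a$, and to the identity on $T^\perp$.
Its initial space $\Ran v^*$ is $(\Ker a)^\perp$, which $a$ maps injectively into itself.
So $b:=vav^*$ has kernel $\Ker v^*$, of dimension $d$, and $b$ is not unitarily equivalent to $a$.

Let $S_k$ be finite sets increasing to $S$.
Extend $\varphi|_{S_k}$ to a permutation of $T$ that moves only finitely many vectors, and let $u_k\in G$ be the corresponding unitary operator.
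By \eqref{key},
\[
\|u_kau_k^*-b\|_1\le4\sum_{\xi\in S\setminus S_k}\|a\xi\|\to0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{infinite}
Let $a\in\Bc(\Hc)^\nor$ have infinite spectrum, and let $\Ic,\Jc$ satisfy \eqref{standing}.
Then none of the conditions \eqref{c:closed}--\eqref{c:emb} holds.
\end{proposition}

\begin{proof}
Since $\|\cdot\|_\Ic\le\|\cdot\|_1$, parts (i) and (iii) of Lemma~\ref{perm} show that no $\varepsilon>0$ has the property in Lemma~\ref{small}.
This excludes \eqref{c:closed}, \eqref{c:loc}, \eqref{c:imm} and \eqref{c:emb}.

Parts (i) and (ii) give self-adjoint $t_n\in\Un_{\Fc(\Hc)}$, each at distance at least $1$ from $\{a,a^*\}'$, such that $b_n:=t_nat_n\to a$ in $a+\Ic$.

Suppose that $\sigma$ is a cross-section near $a$.
For large $n$ the unitary operator $c_n:=t_n\sigma(b_n)\sigma(a)^*$ is defined, and $c_nac_n^*=t_nb_nt_n=a$.
So $c_n\in\{a,a^*\}'$, while $\|t_n-c_n\|=\|\sigma(a)-\sigma(b_n)\|\to0$.
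This contradiction excludes \eqref{c:cross}.

Suppose that $\delta_a(\ug_\Jc)$ is closed in $\Ic$.
The elements $x_n:=\ie(t_n-\one)\in\ug_\Jc$ satisfy $\|\delta_a(x_n)\|_\Ic=\|b_n-a\|_\Ic\to0$.
By the open mapping theorem there are $y_n\to0$ in $\ug_\Jc$ with $\delta_a(y_n)=\delta_a(x_n)$.
The self-adjoint operator $c_n:=t_n+\ie y_n$ then commutes with $a$, and $\|t_n-c_n\|\to0$.
This contradiction excludes \eqref{c:range}.
\end{proof}

\subsection{The equivalence of the six conditions}

As in \cite{BL21}, let $\mathrm{Cl}_\Jc(\Ic)$, $\mathrm{LocCl}_\Jc(\Ic)$, $\mathrm{Cross}_\Jc(\Ic)$ and $\mathrm{Sbm}_\Jc(\Ic)$ be the sets of $a\in\Ic^\nor$ satisfying \eqref{c:closed}, \eqref{c:loc}, \eqref{c:cross} and \eqref{c:imm}, respectively.
The next result is \cite[Th.~3.16]{BL21}, together with the closed range criterion of that paper.
Parts of it had been proved for particular classes of ideals in \cite{Bo04}, \cite{BR05}, \cite{La06}, \cite{AL10}, \cite{CD13} and \cite{GKMS18}.

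\begin{theorem}[Belti\c t\u a--Larotonda]\label{main}
Let $\Ic\subsetneqq\Bc(\Hc)$ and $\Jc\subseteq\Bc(\Hc)$ be symmetrically normed ideals, and let $a\in\Ic^\nor$.
Each of the conditions \eqref{c:closed}--\eqref{c:emb} holds if and only if $a$ has finite rank, or equivalently finite spectrum.
In that case $\Oc_\Jc(a)$ is a closed embedded split real analytic submanifold of $\Ic$.
In particular,
\[
\mathrm{LocCl}_\Jc(\Ic)=\mathrm{Cl}_\Jc(\Ic)=\mathrm{Cross}_\Jc(\Ic)=\mathrm{Sbm}_\Jc(\Ic)=\Fc(\Hc)^\nor .
\]
\end{theorem}

\begin{proof}
The operator $a$ is compact and normal, so it has finite rank exactly when its spectrum is finite.
Apply Corollary~\ref{finiterank} and Proposition~\ref{infinite}.
\end{proof}

The same two steps apply to operators that are not compact.
For self-adjoint $a$ and $\Jc=\Kc(\Hc)$, compare \cite[\S4]{AL10}.
Condition \eqref{c:range} is studied in \cite[Th.~3.5, Th.~3.7]{BL21}, assuming that $a$ is self-adjoint or that the ambient ideal is a dual space.

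\begin{corollary}\label{affine}
Let $a\in\Bc(\Hc)^\nor$, and let $\Ic=\Jc$ be any symmetrically normed ideal.
Each of the conditions \eqref{c:closed}--\eqref{c:emb} holds if and only if $\spec(a)$ is finite.
\end{corollary}

\begin{proof}
Combine Propositions~\ref{finite} and~\ref{infinite}.
\end{proof}

\section{Unitary orbits in the operator norm}
\label{sec:norm}

It remains to consider $\Ic=\Bc(\Hc)$.
Here finite rank is not necessary for the six conditions, and finite spectrum is not sufficient.
Note that, by \eqref{norms} and the open mapping theorem, a complete symmetric norm on $\Kc(\Hc)$ or $\Bc(\Hc)$ is equivalent to the operator norm.

\begin{theorem}\label{opnorm}
Let $\Ic=\Bc(\Hc)$, let $\Jc$ be a symmetrically normed ideal, and let $a\in\Bc(\Hc)^\nor$.
\begin{enumerate}[{\rm(i)}]
\item If $\Jc$ is $\Kc(\Hc)$ or $\Bc(\Hc)$, each of \eqref{c:closed}--\eqref{c:emb} holds if and only if $\spec(a)$ is finite.
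\item If $\Jc\subsetneqq\Kc(\Hc)$, each of \eqref{c:closed}--\eqref{c:emb} holds if and only if $a\in\CC\one+\Fc(\Hc)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{infinite} we may assume that $\spec(a)$ is finite.

(i) The space $a+\Jc$ is a closed affine subspace of $\Bc(\Hc)$ with the induced topology, so all six conditions follow from Proposition~\ref{finite}.

(ii) If $a\in\CC\one+\Fc(\Hc)$, subtract a scalar and apply Corollary~\ref{finiterank}.
Otherwise $a$ has eigenvalues $\lambda\ne\mu$ whose spectral projections $p,q$ both have infinite rank, and we show that all six conditions fail.

Put $\Yc:=p\Kc(\Hc)q$ and $\Yc_0:=p\Fc(\Hc)q$.
Then $\Yc_0$ is norm dense in $\Yc$.
Also $\Yc\not\subseteq\Jc$, since $\Jc\ne\Kc(\Hc)$ and $p,q$ are range projections of isometries.
For $y\in\Yc$ with $\|y\|\le1$ let $u_y:=\ee^{y-y^*}$.
The exponential series gives $pu_yq=y\,g(|y|)$, where $g(t):=(\sin t)/t\ge1/2$ on $[0,1]$.
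Hence
\[
p\bigl(\pi(u_y)-a\bigr)u_yq=p[u_y,a]q=(\mu-\lambda)\,y\,g(|y|).
\]
It follows that if $\pi(u_y)\in a+\Jc$, then
\begin{equation}\label{corner}
y\in\Jc\quad\text{and}\quad|\mu-\lambda|\,\|y\|_\Jc\le2\,\|\pi(u_y)-a\|_\Jc .
\end{equation}

For $0<r\le1$ the set $G:=\{u_y\mid y\in\Yc_0,\ \|y\|<r\}$ is connected in $\Un_\Jc$ and contains $\one$.
As $r\to0$, the set $\pi(G)$ shrinks to $a$ in the operator norm.
Its closure contains $\pi(u_y)$ for every $y\in\Yc\setminus\Jc$ with $\|y\|<r$, and by \eqref{corner} such a point lies outside $a+\Jc\supseteq\Oc_\Jc(a)$.
So Lemma~\ref{small} excludes \eqref{c:closed}, \eqref{c:loc}, \eqref{c:imm} and \eqref{c:emb}.

For $y\in\Yc\setminus\Jc$, the operator $[y-y^*,a]$ lies in the norm closure of $\delta_a(\ug_\Jc)\subseteq\Jc$.
It is not in $\Jc$, because $p[y-y^*,a]q=(\mu-\lambda)y$.
This excludes \eqref{c:range}.

Finally, $\|\cdot\|$ and $\|\cdot\|_\Jc$ are not equivalent on $\Yc_0$, for otherwise completeness of $\Jc$ would give $\Yc\subseteq\Jc$.
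Choose $y_n\in\Yc_0$ with $\|y_n\|_\Jc=1$ and $\|y_n\|\to0$.
Then $b_n:=\pi(u_{y_n})\in\Oc_\Jc(a)$ tends to $a$ in the operator norm.
A cross-section $\sigma$ near $a$ would give $\sigma(b_n)\to\sigma(a)$ in $\Un_\Jc$, and hence $b_n=\pi(\sigma(b_n))\to a$ in $a+\Jc$.
This contradicts \eqref{corner} and excludes \eqref{c:cross}.
\end{proof}

\end{document}
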